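\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\re{{\mathbb R}}
\def\F{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}
\def\su{{\mathsf u}}
\def\sd{{\mathsf d}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{Transparent pairs without focal points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact Riemannian manifold with strictly convex boundary, no focal points and a hyperbolic trapped set. We show, in every dimension, that a unitary connection and a Higgs field are determined up to gauge by parallel transport between boundary points, and that the attenuated ray transform is injective on tensors of every order modulo its natural kernel. The curvature may change sign. On closed Anosov manifolds without focal points we show that solutions of the transport equation are analytic in the velocities, and that they have a finite Fourier series as soon as they have one over some open set.
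\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\geq 2$, with unit sphere bundle $SM$ and geodesic vector field $X$. A {\it pair} $(A,\Phi)$ consists of a 1-form $A$ and a function $\Phi$ on $M$, both smooth and with values in the complex $r\times r$ matrices. The pair is {\it unitary} if these values are skew-Hermitian. Along a unit speed geodesic $\gamma$ it defines a transport $C_\gamma$ by
\[\dot C_\gamma+(A(\dot\gamma)+\Phi(\gamma))C_\gamma=0,\qquad C_\gamma(0)=\mathrm{Id}.\]

Suppose that $\partial M$ is non-empty and strictly convex. The {\it scattering data} of the pair are the matrices $C_\gamma(T)$, where $\gamma:[0,T]\to M$ runs over the geodesics with both ends on $\partial M$. The pair is {\it transparent} if they all equal the identity. The data do not change under
\[(A,\Phi)\mapsto(q^{-1}dq+q^{-1}Aq,\;q^{-1}\Phi q),\qquad q|_{\partial M}=\mathrm{Id},\]
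and the inverse problem asks whether this is the only ambiguity. Its linear companion is to find the kernel of the attenuated ray transform
\[I_{A,\Phi}f(\gamma)=\int_0^T C_\gamma(t)^{-1}f(\gamma(t),\dot\gamma(t))\,dt\]
on functions $f:SM\to\C^r$ which are polynomial in the velocity. For the zero pair this is the tensor tomography problem.

Both problems, and their analogues for closed geodesics, lead to the same question. If $u$ is smooth and $(X+A+\Phi)u$ is polynomial in the velocity, must $u$ be polynomial too? Paternain \cite{Pa} proved that it is on closed surfaces of negative curvature, and used this to classify their transparent $SO(3)$-pairs. He left open whether the Anosov property could replace negative curvature. The finiteness theorem was extended to all dimensions and to manifolds with boundary in \cite{GPSU}, and to non-unitary pairs in \cite{PS}, always in negative curvature. For Anosov manifolds it is recorded as a conjecture in \cite{CL}.

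The present paper treats manifolds {\it without focal points}. This means that every non-trivial normal Jacobi field with $J(0)=0$ satisfies $\frac{d}{dt}|J|^2>0$ for $t>0$. The class contains the metrics of non-positive curvature, and also metrics whose curvature has both signs \cite{Gul}. We allow geodesics which never reach the boundary. We only ask that the {\it trapped set}, the union of the orbits which stay in $SM$ for all $t\in\re$, be a hyperbolic set for the geodesic flow. If $M$ is closed this says that the flow is Anosov.

Let us recall what is known in the presence of trapping. Guillarmou \cite{Gu} solved the tensor tomography problem for orders $0$ and $1$ when there are no conjugate points, and for all orders in non-positive curvature. Lefeuvre \cite{Le} obtained all orders on surfaces without conjugate points. For pairs there is the negatively curved case \cite{GPSU}. The local method of Uhlmann and Vasy \cite{UV}, applied to pairs in \cite{PSUZ}, needs a strictly convex function and so does not reach the trapped set. The energy method tolerates some positive curvature, as in \cite{SU} for surfaces without focal points, but in higher dimensions its hypothesis becomes more restrictive as the order grows \cite{PSU}.

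Our main result is the following (see Theorems \ref{thm:finite} and \ref{thm:main}).

\medskip

\noindent{\bf Theorem.} {\it Let $M$ have non-empty strictly convex boundary, a hyperbolic trapped set and no focal points.
\begin{enumerate}
\item Let $(A,\Phi)$ be any pair. If $u$ is smooth, vanishes on $\partial(SM)$, and $(X+A+\Phi)u$ has degree at most $m$ in the velocity, then $u$ has degree at most $m-1$.
\item If the pair is unitary, $f$ has degree at most $m$ and $I_{A,\Phi}f=0$, then $f=(X+A+\Phi)p$, where $p$ has degree at most $m-1$ and vanishes on the boundary.
\item Two unitary pairs with the same scattering data are gauge equivalent. In particular every transparent unitary pair is gauge trivial.
\end{enumerate}}

\medskip

Part (2) with $m=2$ and the zero pair is the linear input for local lens rigidity in \cite{CGL}. For closed manifolds we obtain the following (see Theorem \ref{thm:closed}).

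\medskip

\noindent{\bf Theorem.} {\it Let $M$ be a closed Anosov manifold without focal points and let $(A,\Phi)$ be any pair. If $u$ is smooth and $(X+A+\Phi)u$ has finite degree, then the Fourier modes of $u$ decay exponentially. If $u$ has finite degree over some non-empty open subset of $M$, then it has finite degree.}

\medskip

This falls short of the conjecture for closed manifolds: we do not prove that $u$ always has finite degree there.

The proof has three steps. First we show that the absence of focal points produces a family of norms in which Jacobi fields obey the maximum principle, as they do for the Riemannian norm in negative curvature. This is the only use of the hypothesis on focal points. Next we use these norms as weights in a Pestov-type identity for the $k$-th vertical derivative of $u$, and conclude that $u$ is analytic in the velocity, although $g$ is only smooth. The induction is modelled on \cite{MN}, and the idea of weights growing like a power of the degree is taken from \cite{PS}. Finally we continue $u$ to complex velocities by a Hartogs--Lewy argument and finish with Liouville's theorem. The complex parameter in this step is the twistor variable used on surfaces in \cite{BP}, and the Gaussian cut-off in frequency is borrowed from \cite{Ta}.

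\section{The set up}

A smooth function on $SM$ has a fibrewise expansion $u=\sum_{k\geq0}u_k$ in spherical harmonics. We say that $u$ has degree at most $m$ if $u_k=0$ for $k>m$. Equivalently, $u$ is the restriction of a polynomial in $v$ of degree at most $m$. Degree at most $-1$ means $u=0$. The operator $X+A+\Phi$ raises the degree by at most one. We study smooth solutions $u:SM\to\C^r$ of
\begin{equation}\label{eq:tr}
(X+A+\Phi)u=f,\qquad \deg f\leq m,\quad m\geq0.
\end{equation}
Call $u$ {\it reduced} if $u_k=0$ for $k<m$. Deleting the modes with $k<m$ turns any solution into a reduced one, for a different $f$ of degree at most $m$.

\begin{Lemma}\label{lem:flat}
A reduced solution which vanishes on $\partial(SM)$ vanishes there to infinite order.
\end{Lemma}

\begin{proof}
Let $s$ be the distance to $\partial M$ and suppose that $u=s^jw$ near the boundary, with $j\geq1$ and $w$ smooth. Then $f/s^{j-1}$ has degree at most $m$ and boundary value $jv_nw$, where $v_n=\la v,\nabla s\ra$. On the sphere we can write this boundary value as $p_0(v')+v_np_1(v')$, with $\deg p_0\leq m$ and $\deg p_1\leq m-1$. The polynomial $p_0$ vanishes when $|v'|=1$, so it is divisible by $1-|v'|^2=v_n^2$. Hence $w$ has degree at most $m-1$ on the boundary. Since $u$ is reduced, $w$ vanishes there, and we may increase $j$.
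\end{proof}

We shall work with a homogeneous form of (\ref{eq:tr}). Write $u=u'+u''$, where $u'$ has parity $(-1)^{m-1}$ in $v$ and $u''$ has the opposite parity. Extend $u'$ and $u''$ to $TM\setminus0$ so that they are homogeneous of degrees $m-1$ and $m-2$ under all non-zero real scalars. Write $f=f'+f''$, with $f'$ and $f''$ homogeneous polynomials of degrees $m$ and $m-1$. Then $U=(u',u'')$ solves
\begin{equation}\label{eq:hom}
XU+BU=F,\qquad B=\begin{pmatrix}A&|v|^2\Phi\\ \Phi&A\end{pmatrix},\qquad F=(f',f'').
\end{equation}
Both $B$ and $F$ are polynomial in $v$, and $\deg u\leq m-1$ if and only if $U$ is polynomial in $v$. We denote by $\sd$ the diagonal matrix of the degrees of homogeneity of $U$.

The next lemma lets us work with $L^2$ bounds in the real variables.

\begin{Lemma}\label{lem:smooth}
Let $\Omega\subset\re^a$ be open, let $D\subset\C^b$ be a connected open set, and let $G:D\to L^2(\Omega)$ be holomorphic. Suppose that $G$ is smooth on $\Omega\times D_0$, where $D_0\subset D$ is a non-empty open subset of $\re^b$ or of $\C^b$. Then $G$ is smooth on $\Omega\times D$.
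\end{Lemma}

\begin{proof}
Multiply $G$ by a cut-off function on $\Omega$ and take the Fourier transform $\hat G(\xi,z)$. It is holomorphic in $z$, bounded on compact subsets of $D$ uniformly in $\xi$, and $O(|\xi|^{-\infty})$ on compact subsets of $D_0$. By the two constants theorem it is $O(|\xi|^{-\infty})$ on compact subsets of $D$.
\end{proof}

\section{Jacobi weights and focal points}

Let $\F$ be the bundle of triples $(x,v,\theta)$ with $v,\theta\in T_xM$ orthonormal. The field $X$ lifts to $\F$ by parallel transport of $\theta$. Write $R\theta=R(\theta,v)v$ for the Jacobi operator and $K=\la R\theta,\theta\ra$. Unless we say otherwise, a function $h$ on $\F$ is extended to all non-zero $\theta\perp v$ so as to be positively homogeneous of degree one. We set
\[\cL h=X^2h+(R\theta)\cdot\partial_\theta h.\]

\begin{Definition}{\rm A {\it Jacobi weight} is a smooth function $h>0$ on $\F$ with $\cL h<0$.}
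\end{Definition}

Since $\cL|\theta|=K$ on $\F$, the function $|\theta|$ is a Jacobi weight exactly when the curvature is negative. In general the inequality implies that $\sup_\theta\la J,\theta\ra/h$ has no local maximum along a non-trivial normal Jacobi field $J$. The existence of a Jacobi weight is an open condition on $g$ in the $C^2$ topology.

\begin{Proposition}\label{prop:weight}
Suppose that $M$ is closed or has strictly convex boundary, that the trapped set is hyperbolic and that there are no focal points. Then $M$ has a Jacobi weight.
\end{Proposition}

\begin{proof}
We use hyperbolicity only through the fact that a trapped geodesic carries no non-trivial bounded normal Jacobi field.

{\it Step 1: a weak weight.} Fix a geodesic through a point of $SM$ at time $0$, and let $a\in[-\infty,0]$ be the time at which it enters $M$. For finite $s$ with $a\leq s<0$, let $Y_s$ be the normal Jacobi tensor with $Y_s(s)=0$ and $Y_s(0)=\mathrm{Id}$, and put $Q_s=\dot Y_s(0)$. As there are no focal points, $Q_s>0$ and $\|Y_s\|\leq1$ on $[s,0]$. For $s'<s$, reduction of order gives
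\[0<Q_s-Q_{s'}=\Big(\int_s^0(Y_{s'}^tY_{s'})^{-1}\,dt\Big)^{-1}\leq\frac1{|s|}.\]
Put $Q_+=Q_a$, understood as a limit if $a=-\infty$. By this estimate and the strict convexity of the boundary, $Q_+\geq0$ is continuous where $a<0$. It is positive definite if $a$ is finite. Reversing time we obtain $Q_-\leq0$. Both solve the Riccati equation $XQ+Q^2+R=0$.

Over the interior of $M$ the difference $Q_+-Q_-$ is positive definite. Indeed, a vector in its kernel is killed by both $Q_+$ and $Q_-$, so the geodesic is trapped. The corresponding Jacobi field satisfies $\dot J=Q_+J=Q_-J$, so it has constant length, which is impossible. Let $P=(Q_+-Q_-)^{-1}$. The Riccati equation gives
\begin{equation}\label{eq:P}
XP=PQ_++Q_-P,\qquad X^2P+RP+PR=2Q_-PQ_+\leq0.
\end{equation}
For the inequality, write $Q_-PQ_+=Q_-+Q_-PQ_-$ and use $0\leq-Q_-\leq P^{-1}$.

Near a boundary vector pointing strictly inwards, $S=Q_+^{-1}$ is smooth, solves $XS=\mathrm{Id}+SRS$ and vanishes on the boundary, and $P=S(\mathrm{Id}-Q_-S)^{-1}$. The same holds with time reversed. Thus, away from the vectors tangent to $\partial M$, the tensors $P$, $XP$ and $X^2P$ extend continuously to a slightly larger manifold, and on the boundary $P=0$ and $XP=\pm\mathrm{Id}$.

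{\it Step 2: a dual measure.} Suppose that there is no Jacobi weight. Then the convex cone $\{\cL h:h>0\}$ misses the open cone of negative functions in $C(\F)$. By the Hahn--Banach theorem there is a probability measure $\nu$ on $\F$ with
\begin{equation}\label{eq:nu}
\int\cL h\,d\nu\geq0\qquad\text{for all smooth }h\geq0.
\end{equation}
Let $\Sigma$ be its support. Call $h$ {\it admissible} if $h$, $Xh$, $X^2h$ and $\partial_\theta h$ are continuous near $\Sigma$. Mollifying in flow boxes, we see that (\ref{eq:nu}) holds for all admissible $h$ which are positive on $\Sigma$.

The set $\Sigma$ contains no point with $v$ tangent to $\partial M$. To see this, take a flow box in $SM$ around such a vector, with time coordinate $t$, and test (\ref{eq:nu}) with $\chi\,(1-\lambda t^2)|\theta|$. Here $\lambda>\max|K|$, and $\chi\geq0$ is a cut-off function with $X\chi=0$, supported on orbits so short that $\lambda t^2<1$ while they are in $M$. Then $\cL h\leq-\lambda\chi$.

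Now test with $h_\varepsilon=\la(P+\varepsilon)\theta,\theta\ra^{1/2}$. We have
\[\cL h_\varepsilon=\frac{\la(X^2P+RP+PR)\theta,\theta\ra}{2h_\varepsilon}-\frac{\la(XP)\theta,\theta\ra^2}{4h_\varepsilon^3}+\frac{\varepsilon K}{h_\varepsilon}.\]
The first two terms are non-positive and the last is $O(\sqrt\varepsilon)$. Letting $\varepsilon\to0$, we find that the first two numerators vanish on $\Sigma$. In particular $\Sigma$ stays away from the boundary, $h_0$ is admissible and positive, and
\[Xh_0=\cL h_0=0\qquad\text{on }\Sigma.\]
Applying (\ref{eq:nu}) to $Ch_0\pm h$ with $C$ large gives $\int\cL h\,d\nu=0$ for every admissible $h$. If $\phi$ is admissible and homogeneous of degree zero in $\theta$, then $\cL(h_0\phi)=h_0\cL\phi$ on $\Sigma$. Therefore
\begin{equation}\label{eq:stat}
\int h_0\,\cL\phi\,d\nu=0.
\end{equation}

{\it Step 3: the support.} We claim that if $\phi|_\Sigma$ has a local maximum at $y_0$, then $X\phi(y_0)=0$ and $\cL\phi(y_0)\leq0$. We may assume that the maximum is strict and equal to $0$. Apply (\ref{eq:stat}) to $(\phi+\varepsilon)_+^3$, cut off near $y_0$. For small $\varepsilon>0$ we get
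\[\int h_0\,(\phi+\varepsilon)_+\big(2(X\phi)^2+(\phi+\varepsilon)_+\cL\phi\big)\,d\nu=0,\]
the integral being over a small neighbourhood of $y_0$. If either assertion failed, the integrand would be positive wherever $\phi+\varepsilon>0$. This proves the claim.

The claim shows that $X$ is orthogonal to the normal of every ball touching $\Sigma$ from outside. By Bony's theorem \cite[Section 2]{Bo}, a closed set with this property is invariant under the flow. Hence $\Sigma$ consists of trapped orbits, and $h_0$ is constant along each of them. Choose one on which $\phi=|\theta|/h_0$ attains its minimum over $\Sigma$. By the claim, applied to $-\phi$, along this orbit
\[K=\cL|\theta|=h_0\cL\phi\geq0.\]
The function $b=\la Q_+\theta,\theta\ra\geq0$ then satisfies $\dot b=-K-|Q_+\theta|^2\leq-b^2$ on all of $\re$, which forces $b\equiv0$. So $Q_+\theta\equiv0$ and, by the Riccati equation, $R\theta\equiv0$. Thus $\theta$ is a parallel Jacobi field, a contradiction.
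\end{proof}

\section{Analyticity in the velocities}

\begin{Proposition}\label{prop:an}
Suppose that $M$ has a Jacobi weight. Let $U$ solve (\ref{eq:hom}) and vanish to infinite order over $\partial M$, if there is a boundary. Then for some $\varepsilon>0$, $U$ extends to a smooth function on $\{z\in TM\otimes\C:|\Im z|<\varepsilon|\Re z|\}$ which is holomorphic in $z$.
\end{Proposition}

\begin{proof}
Let $\mathcal E$ be the set of triples $(x,v,\theta)$ with $v\neq0$ and $|\theta|=1$. On $\mathcal E$ let $X$ and $H$ be the horizontal lifts of $v$ and $\theta$, and let $V=\theta\cdot\partial_v$. These three fields preserve the natural measure, which we use for all norms and integrals. With $\eta=R(\theta,v)\theta$ they satisfy
\[[V,X]=H,\qquad[V,H]=0,\qquad[X,H]=\cR:=(R(\theta,v)v)\cdot\partial_v+\eta\cdot\partial_\theta.\]
The function $w_k=V^kU$ is a homogeneous polynomial of degree $k$ in $\theta$, and
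\begin{equation}\label{eq:wk}
\partial_\theta w_k=k\,\partial_vw_{k-1},\qquad v\cdot\partial_vw_k=(\sd-k)w_k.
\end{equation}
Applying $V^k$ to (\ref{eq:hom}) with $k>m+2$ gives
\begin{equation}\label{eq:rec}
Xw_k+kHw_{k-1}=-Bw_k-k(VB)w_{k-1}-\tbinom k2(V^2B)w_{k-2}.
\end{equation}

{\it Step 1: the weight.} Near $\F\subset\mathcal E$ write $R(\theta,v)v=\kappa\theta+\kappa'v+\xi$ with $\xi\perp v,\theta$. Extend the Jacobi weight $h$ from $\F$ to a smooth positive function near $\F$, and put $\psi=-\log h$. On $\F$ the left hand side of
\begin{equation}\label{eq:pos}
X^2\psi-(X\psi)^2-\kappa+\xi\cdot\partial_\theta\psi\geq2c_0
\end{equation}
equals $-\cL h/h$. So (\ref{eq:pos}) holds near $\F$ for some $c_0>0$. Let $\chi\geq0$ be a smooth function of $|v|^2$ and $\la v,\theta\ra$, equal to $1$ near $\F$ and with compact support in the set where (\ref{eq:pos}) holds. It is annihilated by $X$, $H$, $\cR$ and $\xi\cdot\partial_\theta$.

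Set $\mu=\chi/h=e^\Psi$, and denote derivatives of $\Psi$ by subscripts. Then $\Psi_X=X\psi$, $\Psi_H$, $\cR\Psi$ and $X\Psi_V=V\Psi_X-\Psi_H$ are smooth, while $\Psi_V$ is a smooth function divided by $\chi$. Define
\[a_k=\|\mu^kw_k\|,\qquad N_k=a_k+k^{-1}\|\mu^kXw_k\|,\qquad r_k=kN_{k-1}+k^2N_{k-2}.\]
We shall prove that $N_k\leq Cr_k$ for large $k$. Here and below all constants are independent of $k$.

Put $w=w_{k-1}$ and $W=\mu^kw$. Directly from the definitions,
\begin{equation}\label{eq:low}
k\|\chi^{-1}W\|+\|\chi^{-1}XW\|+\|VW-\mu^kw_k\|\leq Cr_k.
\end{equation}
Let $E=\mu^k(Xw_k+kHw_{k-1})$. By (\ref{eq:rec}) we have $\|E\|\leq C(a_k+r_k)$. On the other hand
\[E=XVW+kYW+\beta W,\]
where
\[Y=H-\Psi_XV-\Psi_VX,\qquad\beta=k^2(\Psi_X\Psi_V-\Psi_H)-kX\Psi_V.\]

{\it Step 2: an energy identity.} We pair $E$ with $YW$. There are no boundary terms, and for large $k$ the factor $\mu^k$ absorbs the negative powers of $\chi$. The commutation relations give
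\begin{align*}
2\Re\la XVW,HW\ra&=-\|HW\|^2-\Re\la VW,\cR W\ra,\\
-2\Re\la XVW,\Psi_XVW\ra&=\textstyle\int\Psi_{XX}|VW|^2,\\
-2\Re\la XVW,\Psi_VXW\ra&=\textstyle\int\Psi_{VV}|XW|^2+2\Re\la HW,\Psi_VXW\ra.
\end{align*}
The first line is Pestov's identity. It follows from
\[\la XVW,HW\ra=-\la VW,HXW+\cR W\ra=-\la HW,VXW\ra-\la VW,\cR W\ra.\]
Since $X\chi=0$, the divergence of $\beta Y$ is $O(k^2\chi^{-2})$, so $\Re\la\beta W,YW\ra=O(r_k^2)$. We add these relations, complete the square using $HW-\Psi_VXW=YW+\Psi_XVW$, and apply (\ref{eq:low}). The result is
\begin{multline}\label{eq:energy}
2\Re\la E,YW\ra=2k\|YW\|^2-\|YW+\Psi_XVW\|^2\\+\int\Psi_{XX}|VW|^2-\Re\la VW,\cR W\ra+O(r_k^2).
\end{multline}

{\it Step 3: the curvature term.} We claim that
\begin{equation}\label{eq:curv}
\Re\la VW,\cR W\ra=\int(\kappa-\xi\cdot\partial_\theta\psi)|VW|^2+O(k^{-1}a_k^2+a_kr_k+r_k^2).
\end{equation}
We have $VW=\mu^k(w_k+k\Psi_Vw)$ and $\cR W=\mu^k(\cR w+k(\cR\Psi)w)$. The terms containing $\cR\Psi$ are $O(a_kr_k+r_k^2)$. The term $\frac k2\int\mu^{2k}\Psi_V\cR|w|^2$ is $O(r_k^2)$ after an integration by parts. It remains to pair $w_k$ with $\cR w$, and by (\ref{eq:wk})
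\[\cR w=\kappa w_k+\kappa'(\sd-k+1)w+k^{-1}\xi\cdot\partial_\theta w_k+\eta\cdot\partial_\theta w.\]
The first summand contributes $\int\kappa\mu^{2k}|w_k|^2$ and the second $O(a_kr_k)$. The third contributes
\[\frac1{2k}\int\mu^{2k}\,\xi\cdot\partial_\theta|w_k|^2=-\int(\xi\cdot\partial_\theta\psi)\,\mu^{2k}|w_k|^2+O(k^{-1}a_k^2).\]
For the fourth we write $w_k=Vw$ and integrate by parts, using $V\eta=0$ and $V\partial_\theta w=(k-1)\partial_vw$. Its contribution is
\[-\frac12\int\mu^{2k}\big(2k\Psi_V\,\eta\cdot\partial_\theta+(k-1)\,\eta\cdot\partial_v\big)|w|^2.\]
Since $\eta\perp\theta$ we can integrate by parts once more, and we obtain $O(r_k^2)$. Together with (\ref{eq:low}) this proves (\ref{eq:curv}).

{\it Step 4: induction.} By (\ref{eq:pos}), (\ref{eq:low}), (\ref{eq:energy}) and (\ref{eq:curv}), for large $k$
\[k\|YW\|^2+c_0\|VW\|^2\leq2\Re\la E,YW\ra+Cr_k^2\leq\frac k2\|YW\|^2+\frac Ck(a_k+r_k)^2+Cr_k^2.\]
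Hence $\|YW\|+\|VW\|+a_k\leq Cr_k$, and then also $\|HW\|\leq Cr_k$. Since $\mu^kXw_k=E-k(HW-k\Psi_HW)$, we conclude that
\[N_k\leq C(kN_{k-1}+k^2N_{k-2}).\]
It follows that $N_k\leq C^{k+1}k^k$ for all $k\geq1$, with a larger $C$.

Trivialize $TM$ locally by an orthonormal frame. When $v$ is near a given unit vector, the set $\{\chi=1\}$ contains a fixed open set of directions $\theta$. The coefficients of a homogeneous polynomial of degree $k$ are bounded by $C^k$ times its $L^2$ norm over such a set. Thus $\|\partial_v^\alpha U\|_{L^2}\leq C^{|\alpha|+1}|\alpha|!$ locally. By Sobolev embedding in $v$, the function $U$ is analytic in $v$ with values in $L^2$ of the base. The proposition now follows from Lemma \ref{lem:smooth}, homogeneity and compactness. If there is a boundary we first extend $U$ by zero.
\end{proof}

\section{Unique continuation}

This section is local and makes no assumption on the metric.

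\begin{Proposition}\label{prop:ucp}
Let $U$ solve (\ref{eq:hom}) over a neighbourhood of an interior point $x_0$, and suppose that it extends there as in Proposition \ref{prop:an}. Let $\rho$ be smooth with $\rho(x_0)=0$ and $d\rho(x_0)\neq0$. If $U=0$ where $\rho>0$, then $U$ is polynomial in $v$ near $x_0$.
\end{Proposition}

We work in coordinates and write $y=(x,\zeta)$ with $\zeta\in\C^n$. Fix $y_0=(x_0,\zeta_0)$, where $\zeta_0$ and $\bar\zeta_0$ are linearly independent and $d\rho(\zeta_0)\neq0$. If $|\omega|=1$, then $\zeta+\omega\bar\zeta$ is a complex multiple of a real vector. Extending $U$ by complex homogeneity, we can therefore define
\[\su(y,\omega)=U(x,\zeta+\omega\bar\zeta)=\sum_{j\in\mathbb Z}c_j(y)\,\omega^j\]
for $y$ near $y_0$ and $r_0^{-1}<|\omega|<r_0$, with some $r_0>1$. Explicitly, $\su=\omega^{\sd/2}U(x,\omega^{-1/2}\zeta+\omega^{1/2}\bar\zeta)$, for either choice of square root.

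Let $Z$ be the horizontal lift of $\zeta$, that is,
\[Z=\zeta^i\big(\partial_{x^i}-\Gamma^l_{ij}(\zeta^j\partial_{\zeta^l}+\bar\zeta^j\partial_{\bar\zeta^l})\big).\]
As the connection has no torsion, $[Z,\bar Z]$ is a combination of the fields $\partial_{\zeta^l}$ and $\partial_{\bar\zeta^l}$. Put
\[L_0=Z+\omega\bar Z,\qquad L_l=\partial_{\bar\zeta^l}-\omega\partial_{\zeta^l}\quad(1\leq l\leq n).\]
Then $L_l\su=0$ for $l\geq1$, and $L_0\su$ is the value of $XU=F-BU$ at $\zeta+\omega\bar\zeta$. So for $j>m$ we have the recurrence relations
\begin{equation}\label{eq:cj}
Zc_j+\bar Zc_{j-1}=-\sum_{i=0}^2B_ic_{j-i},\qquad\partial_{\bar\zeta^l}c_j-\partial_{\zeta^l}c_{j-1}=0,
\end{equation}
with smooth matrices $B_i(y)$. We write $\nabla$ for the collection $Z,\bar Z,\partial_\zeta,\partial_{\bar\zeta}$. When $|\omega|\neq1$ these fields are combinations of the $L_l$ and $\bar L_l$, $0\leq l\leq n$.

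Given a real function $\psi(y)$, parametrize the hypersurface $|\omega|=e^\psi$ by $\omega=e^{\psi+i\vartheta}$. If a function is holomorphic in $\omega$, then $L_l$ acts on its restriction to the hypersurface as
\[T_l=L_l+i(L_l\psi)\,\partial_\vartheta.\]

\begin{Lemma}\label{lem:lewy}
Given $1<r_1<r'$, there is a constant $C_*$ with the following property. Suppose that on a compact set $\mathcal C$ near $y_0$ we have $r_1\leq e^\psi\leq r'$ and
\begin{equation}\label{eq:levi}
\Re\,\bar L_0L_0\psi\geq C_*(1+|d\psi|^2)\qquad\text{whenever }r_1\leq|\omega|\leq r'.
\end{equation}
If $k$ is large, $W(y,\vartheta)$ is smooth and supported in $\mathcal C\times S^1$, and its Fourier modes in $\vartheta$ satisfy $|j-k|\leq k^{2/3}$, then
\[k^2\|W\|^2+\|\nabla W\|^2\leq Ck\sum_{l=0}^n\|T_lW\|^2.\]
The constants may be kept fixed when a constant is added to $\psi$, as long as $r_1\leq e^\psi\leq r'$.
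\end{Lemma}

\begin{proof}
Let $\ell=L_0\psi$. We have $T_0\omega=0$ and $T_0\bar\omega=2\ell\bar\omega$. Hence
\[[T_0,\bar T_0]=(1-|\omega|^2)[Z,\bar Z]+2\ell\bar\omega Z-2\bar\ell\omega\bar Z+2\Re(\bar T_0\ell)\,(-i\partial_\vartheta),\]
and $\bar T_0\ell=\bar L_0L_0\psi+O(|d\psi|^2)$. Modulo the $T_l$ and $\bar T_l$, each field in $\nabla$ equals $O(|d\psi|)\,\partial_\vartheta$. Therefore
\[[T_0,\bar T_0]=\lambda\,(-i\partial_\vartheta)+\sum_l(\alpha_lT_l+\alpha'_l\bar T_l),\]
where $\lambda=2\Re\,\bar L_0L_0\psi+O(|d\psi|+|d\psi|^2)$, with a constant that does not depend on $\psi$. We choose $C_*$ so that (\ref{eq:levi}) implies $\Re\lambda\geq1$.

Integration by parts gives
\[\|T_0W\|^2-\|\bar T_0W\|^2=\Re\la[T_0,\bar T_0]W,W\ra+O\big(\|W\|(\|T_0W\|+\|\bar T_0W\|)\big).\]
It also gives $|\la\alpha'_l\bar T_lW,W\ra|\leq C\|W\|(\|T_lW\|+\|W\|)$. Since $\|(-i\partial_\vartheta-k)W\|\leq k^{2/3}\|W\|$, we obtain for large $k$
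\begin{equation}\label{eq:sub}
k\|W\|^2+\|\bar T_0W\|^2\leq C\sum_l\|T_lW\|^2.
\end{equation}
For $l\geq1$ the commutator $[T_l,\bar T_l]$ is a combination of $\partial_\zeta$, $\partial_{\bar\zeta}$ and $\partial_\vartheta$. So
\[\|\bar T_lW\|^2\leq2\|T_lW\|^2+C\|W\|(\|\nabla W\|+k\|W\|).\]
Finally $\|\nabla W\|\leq C\big(k\|W\|+\sum_l(\|T_lW\|+\|\bar T_lW\|)\big)$. These two bounds and (\ref{eq:sub}) prove the lemma.
\end{proof}

\begin{Lemma}\label{lem:ext}
For every $r>r_0$ there is a neighbourhood of $y_0$ over which $\su$ extends holomorphically to $1\leq|\omega|<r/2$.
\end{Lemma}

\begin{proof}
It is enough to extend $\su^+=\sum_{j\geq0}c_j\omega^j$. Fix $1<r_1<r_2<r_3<r_0$ and let $r'=3r$.

{\it Step 1: a barrier.} Let $q=\rho-|y-y_0|^2$. At $y_0$ we have $|L_0q|\geq(|\omega|-1)|d\rho(\zeta_0)|$. Thus $|L_0q|$ is bounded below for $r_1\leq|\omega|\leq r'$ on some ball $|y-y_0|\leq\delta_0$. On $\Omega=\{|y-y_0|<\delta_0,\ q<\delta/2\}$ put
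\[\psi=\log r-\frac1N\log(1-q/\delta),\qquad\sigma=\frac1{N(\delta-q)}.\]
Then $e^\psi\leq2r$ and $d\psi=\sigma\,dq$, and
\[\bar L_0L_0\psi=N\sigma^2|L_0q|^2+\sigma\bar L_0L_0q.\]
Where $\psi\geq0$ we have $\delta-q\leq\delta r^N$. We choose first $N$ large and then $\delta$ small. Then $\sigma\geq1$ and (\ref{eq:levi}) hold on $\{\psi\geq0\}$, and $\{\psi\geq0,\ \rho\leq0\}$ is a compact subset of $\Omega$.

Let $\tau_*$ be the supremum of those $\tau\leq0$ for which $\su^+$ extends smoothly, and holomorphically in $\omega$, to $\{y\in\Omega,\ |\omega|<e^{\psi+\tau}\}$. All sufficiently negative $\tau$ have this property. Since $e^{\psi(y_0)}=r$, the lemma follows if $\tau_*=0$. Assume that $\tau_*<0$, and put $\psi_*=\psi+\tau_*$.

Take a cut-off function $\chi(y)$ with compact support in $\{e^{\psi_*}>r_2\}$ and equal to $1$ near the compact set $\{e^{\psi_*}\geq r_3,\ \rho\leq0\}$. At each point of the support of $d\chi$, either $\rho>0$ or $e^{\psi_*}<r_3$. Hence $e^{j\psi_*}c_j=O(e^{-\gamma j})$ there, for some $\gamma>0$. Set
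\[e_j=j^2\|\chi e^{j\psi_*}c_j\|^2+\|\chi e^{j\psi_*}\nabla c_j\|^2.\]
Cauchy's estimates give $\limsup j^{-1}\log e_j\leq0$. If the inequality were strict, $\su^+$ would extend to $|\omega|<e^{\psi_*+\varepsilon}$ for some $\varepsilon>0$. Over the interior of $\{\chi=1\}$ this follows from Lemma \ref{lem:smooth}, and over the rest of $\Omega$ it is clear. That contradicts the definition of $\tau_*$, so
\begin{equation}\label{eq:crit}
\limsup_{j\to\infty}j^{-1}\log e_j=0.
\end{equation}

{\it Step 2: an inequality between windows.} Choose $\tau_0>0$ so that $r_1\leq e^{\psi_*+\tau}\leq r'$ on the support of $\chi$ whenever $|\tau|\leq\tau_0$. Let $\Lambda\geq1$, let $k_0$ be large depending on $\Lambda$, and put $p=\lceil\Lambda\sqrt{k_0}\,\rceil$. Fix a smooth function $\phi$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For $k_0/2\leq k\leq2k_0$ put $\phi_j=\phi((j-k)/p)$. We apply Lemma \ref{lem:lewy}, with $\psi_*+\tau$ in place of $\psi$, to the restriction of $\chi\sum_j\phi_jc_j\omega^j$.

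By (\ref{eq:cj}), the coefficient of $\omega^j$ in $L_0$ of this sum is
\[\chi(\phi_{j-1}-\phi_j)\bar Zc_{j-1}-\chi\phi_j\sum_iB_ic_{j-i},\]
up to terms containing $d\chi$. For $L_l$ it is $\chi(\phi_j-\phi_{j-1})\partial_{\zeta^l}c_{j-1}$, up to such terms. The terms containing $d\chi$ are exponentially small, and $|\phi_j-\phi_{j-1}|\leq C/p$. Since $k(p^{-2}+k^{-2})\leq C\Lambda^{-2}$, Parseval's identity gives
\begin{equation}\label{eq:win}
\sum_{|j-k|\leq p}e^{2\tau(j-k)}e_j\leq\frac{C_1}{\Lambda^2}\sum_{|j-k|\leq3p}e^{2\tau(j-k)}e_j+e^{-\gamma k_0/2},
\end{equation}
with $C_1$ independent of $\Lambda$, $k$, $k_0$ and $\tau$.

{\it Step 3: the choice of a window.} Fix $\Lambda\geq1$ with $\Lambda^2\geq18C_1$, and then a small $\varepsilon>0$. By (\ref{eq:crit}) there are arbitrarily large $k_0$ such that $e_{k_0}\geq e^{-\varepsilon^2k_0}$ and $e_j\leq e^{\varepsilon^2k_0}$ for $0\leq j\leq3k_0$. Put
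\[g_j=e^{-\varepsilon(j-k_0)^2/k_0}e_j,\qquad S_k=\sum_{|j-k|\leq p}g_j,\]
and let $k$ maximize $S_k$ among the integers in $[k_0/2,2k_0]$. Then $S_k\geq e^{-\varepsilon^2k_0}$, and for large $k_0$ this forces $|k-k_0|\leq2\sqrt\varepsilon\,k_0$. Let $\tau=-\varepsilon(k-k_0)/k_0$. We have
\[-\frac{\varepsilon(j-k_0)^2}{k_0}=-\frac{\varepsilon(k-k_0)^2}{k_0}+2\tau(j-k)-\frac{\varepsilon(j-k)^2}{k_0}.\]
If $\varepsilon$ is small, then $|\tau|\leq\tau_0$ and the last term lies in $[-1,0]$ for $|j-k|\leq3p$. So (\ref{eq:win}) gives
\[S_k\leq\frac{3C_1}{\Lambda^2}(S_{k-2p}+S_k+S_{k+2p})+e^{-\gamma k_0/2}\leq\frac12S_k+e^{-\gamma k_0/2}.\]
When $\varepsilon^2<\gamma/2$ and $k_0$ is large, this contradicts $S_k\geq e^{-\varepsilon^2k_0}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ucp}]
Fix a real 2-plane $\Pi_0\subset T_{x_0}M$ on which $d\rho\neq0$. For $(x,\Pi)$ near $(x_0,\Pi_0)$, the real points of the projective line of $\Pi\otimes\C$ form a circle which bounds two discs. Near this circle the components of $U(x,\cdot)$ are holomorphic sections of $\mathcal O(m-1)$ or $\mathcal O(m-2)$.

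If $\zeta$ represents a non-real point of the line, then $\{\zeta+\omega\bar\zeta:|\omega|>1\}$ is the disc containing $\bar\zeta$, punctured at that point. By Lemma \ref{lem:ext}, our sections extend to the complement in that disc of an arbitrarily small neighbourhood of $\bar\zeta$, once $(x,\Pi)$ is close enough to $(x_0,\Pi_0)$. Apply this to two distinct points of each disc, with disjoint neighbourhoods. The two extensions agree on the common part of their domains, which is connected. Hence the sections extend to the whole line, and $U(x,\cdot)|_\Pi$ is polynomial.

Thus for all $x$ near $x_0$ we have $(\theta\cdot\partial_v)^mU(x,v)=0$ for an open set of pairs $(v,\theta)$. Since $U$ is analytic in $v$ and $T_xM\setminus0$ is connected, all the vertical derivatives of $U$ of order $m$ vanish.
\end{proof}

\section{The injectivity result}

We first combine the last two sections.

\begin{Theorem}\label{thm:finite}
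Suppose that $M$ has non-empty boundary and a Jacobi weight, and let $(A,\Phi)$ be any pair. A smooth solution of (\ref{eq:tr}) which vanishes on $\partial(SM)$ has degree at most $m-1$.
\end{Theorem}

\begin{proof}
We may assume that $u$ is reduced, and we must show that $u=0$. Enlarge $M$ to a connected open manifold $M_1$ and extend the metric and the pair. By Lemma \ref{lem:flat}, $u$ and $f$ extend smoothly by zero. By Proposition \ref{prop:an}, $U$ is analytic in the velocities over $M_1$.

Let $G$ be the largest open subset of $M_1$ over which $u$ vanishes. It is not empty. If $G\neq M_1$, there is a small ball in $G$ whose boundary contains a point $x_0\notin G$. Apply Proposition \ref{prop:ucp} with a defining function of this ball. It shows that $u$ has degree at most $m-1$ near $x_0$. As $u$ is reduced, it vanishes near $x_0$, a contradiction.
\end{proof}

\begin{Theorem}\label{thm:closed}
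Suppose that $M$ is closed and has a Jacobi weight, as is the case if it is Anosov and has no focal points. Let $(A,\Phi)$ be any pair and let $u$ be a smooth solution of (\ref{eq:tr}). Then $\|u_k\|_{L^2}\leq Ce^{-ck}$ for some $C,c>0$. If $u$ has degree at most $m-1$ over a non-empty open subset of $M$, then it has degree at most $m-1$ everywhere.
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:an}, $u$ is analytic on the spheres $S_xM$, uniformly in $x$. This gives the decay. For the second assertion, reduce $u$ and repeat the second paragraph of the previous proof with $M_1=M$.
\end{proof}

Since $m$ can be increased at will, this contains the second theorem of the introduction.

To pass to ray transforms we need the following regularity theorem from \cite[Section 6]{GPSU}; the case of the zero pair is in \cite{Gu}. {\it Suppose that $\partial M$ is strictly convex, that the trapped set is hyperbolic and that $(A,\Phi)$ is unitary. If $f$ is smooth on $SM$ and $I_{A,\Phi}f=0$, then there is a smooth function $u$ on $SM$, vanishing on $\partial(SM)$, with $(X+A+\Phi)u=f$.}

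\begin{Theorem}\label{thm:main}
Let $M$ have non-empty strictly convex boundary and a hyperbolic trapped set. Suppose that $M$ has no focal points or, more generally, that it has a Jacobi weight.
\begin{enumerate}
\item If $(A,\Phi)$ is unitary, $\deg f\leq m$ and $I_{A,\Phi}f=0$, then $f=(X+A+\Phi)p$ with $\deg p\leq m-1$ and $p|_{\partial(SM)}=0$.
\item If two unitary pairs $(A,\Phi)$ and $(A',\Phi')$ have the same scattering data, there is a smooth map $q:M\to U(r)$ with $q|_{\partial M}=\mathrm{Id}$ such that
\[A=q^{-1}dq+q^{-1}A'q,\qquad\Phi=q^{-1}\Phi'q.\]
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (1) follows from Proposition \ref{prop:weight}, the regularity theorem and Theorem \ref{thm:finite}.

For (2) we use the standard reduction to a linear problem, as in \cite{GPSU,PSUZ}. Write $\mathcal A=A+\Phi$ and $\mathcal A'=A'+\Phi'$. The formula $\hat{\mathcal A}Q=\mathcal A'Q-Q\mathcal A$ defines a unitary pair $\hat{\mathcal A}$ acting on $r\times r$ matrices. Along a geodesic between boundary points, $Q=C'_\gamma C_\gamma^{-1}-\mathrm{Id}$ solves
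\[\dot Q+\hat{\mathcal A}Q=\mathcal A-\mathcal A'\]
and vanishes at both ends. Thus $I_{\hat{\mathcal A}}(\mathcal A-\mathcal A')=0$. Part (1) with $m=1$ gives a matrix function $p$ on $M$, vanishing on $\partial M$, such that $(X+\hat{\mathcal A})p=\mathcal A-\mathcal A'$. Put $q=\mathrm{Id}+p$. Separating the parts which are odd and even in $v$, we get
\[dq+A'q-qA=0,\qquad\Phi'q=q\Phi.\]
The first equation says that $q$ intertwines two unitary connections. As $q=\mathrm{Id}$ on the boundary, $q$ is unitary.
\end{proof}

\begin{Remark}{\rm
Hyperbolicity cannot be dropped. On $[-2,2]\times{\mathbb T}^{n-1}$ take the metric $ds^2+\varphi(s)^2g_0$, where $g_0$ is flat and $\varphi$ is convex, equal to $1$ on $[-1,1]$, and has $\varphi'(\pm2)\neq0$. The curvature is non-positive and the boundary is strictly convex. A geodesic with ends on the boundary either misses the slab $|s|<1$ or crosses it at a constant angle. So every function $f(s)$ supported in $(-1,1)$ with $\int f\,ds=0$ has vanishing ray transform.
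}\end{Remark}

\begin{thebibliography}{GPSU}

\bibitem[BP]{BP} J. Bohr, G.P. Paternain, {\it The transport Oka--Grauert principle for simple surfaces}, J. \'Ec. polytech. Math. {\bf 10} (2023).

\bibitem[Bo]{Bo} J.-M. Bony, {\it Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier {\bf 19} (1969).

\bibitem[CGL]{CGL} M. Ceki\'c, C. Guillarmou, T. Lefeuvre, {\it Local lens rigidity for manifolds of Anosov type}, Anal. PDE {\bf 17} (2024).

\bibitem[CL]{CL} M. Ceki\'c, T. Lefeuvre, {\it Generic dynamical properties of connections on vector bundles}, arXiv:2008.09191.

\bibitem[Gu]{Gu} C. Guillarmou, {\it Lens rigidity for manifolds with hyperbolic trapped set}, J. Amer. Math. Soc. {\bf 30} (2017).

\bibitem[GPSU]{GPSU} C. Guillarmou, G.P. Paternain, M. Salo, G. Uhlmann, {\it The X-ray transform for connections in negative curvature}, Comm. Math. Phys. {\bf 343} (2016).

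\bibitem[Gul]{Gul} R. Gulliver, {\it On the variety of manifolds without conjugate points}, Trans. Amer. Math. Soc. {\bf 210} (1975).

\bibitem[Le]{Le} T. Lefeuvre, {\it On the s-injectivity of the X-ray transform on surfaces with hyperbolic trapped set}, Nonlinearity {\bf 32} (2019).

\bibitem[MN]{MN} C.B. Morrey, L. Nirenberg, {\it On the analyticity of the solutions of linear elliptic systems of partial differential equations}, Comm. Pure Appl. Math. {\bf 10} (1957).

\bibitem[Pa]{Pa} G.P. Paternain, {\it Transparent pairs}, arXiv:1012.0492.

\bibitem[PS]{PS} G.P. Paternain, M. Salo, {\it Carleman estimates for geodesic X-ray transforms}, arXiv:1805.02163.

\bibitem[PSU]{PSU} G.P. Paternain, M. Salo, G. Uhlmann, {\it Invariant distributions, Beurling transforms and tensor tomography in higher dimensions}, Math. Ann. {\bf 363} (2015).

\bibitem[PSUZ]{PSUZ} G.P. Paternain, M. Salo, G. Uhlmann, H. Zhou, {\it The geodesic X-ray transform with matrix weights}, arXiv:1605.07894.

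\bibitem[SU]{SU} V. Sharafutdinov, G. Uhlmann, {\it On deformation boundary rigidity and spectral rigidity of Riemannian surfaces with no focal points}, J. Differential Geom. {\bf 56} (2000).

\bibitem[Ta]{Ta} D. Tataru, {\it Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem}, Comm. Partial Differential Equations {\bf 20} (1995).

\bibitem[UV]{UV} G. Uhlmann, A. Vasy, {\it The inverse problem for the local geodesic ray transform}, Invent. Math. {\bf 205} (2016).

\end{thebibliography}

\end{document}
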